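\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[A short proof of unboundedness of regular del Pezzo surfaces]
{A short proof of the unboundedness of regular del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
Tanaka proved that regular del Pezzo surfaces are unbounded over non-F-finite fields of characteristic two and three. We deduce this from one example in each characteristic by repeatedly taking a generic $\alpha_p$-torsor. We also simplify the proof of his boundedness theorem over F-finite fields.
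\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In characteristic zero, smooth Fano varieties of a given dimension are bounded \cite{KMM92}. In positive characteristic, the minimal model program raises the same question for regular Fano varieties over imperfect fields, since the generic fibre of a Mori fibre space lives over the function field of the base. Tanaka has answered it for surfaces \cite[Theorems 1.1 and 1.2]{Tan26}. His answer has a positive half and a negative half, and we give a simpler proof of each.

\begin{thm}[Corollary \ref{c bounded}]\label{intro bounded}
For each integer $e_0>0$, the regular del Pezzo surfaces over all fields $k$ of characteristic $p>0$ with $[k:k^p]\leq p^{e_0}$ form a bounded class.
\end{thm}

Our main concern is the negative half, which we prove in its quantitative form (cf.\ \cite[Theorems 6.1 and 6.4]{Tan26}).

\begin{thm}[Theorem \ref{t unbounded}]\label{intro unbounded}
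Let $n\geq 0$ be an integer and let $k$ be a field of characteristic $p\in\{2,3\}$ with $[k:k^p]\geq p^{n+3}$. Then some regular del Pezzo surface $X$ over $k$ has
\[
K_X^2=p^{n+2}\qquad\text{and}\qquad h^1(X,\MO_X)=p^{n+1}+1.
\]
In particular, if $[k:k^p]=\infty$, then $K_X^2$ and $h^1(X,\MO_X)$ can be made simultaneously as large as we like.
\end{thm}

\noindent
The method also yields a regular del Pezzo surface with $K_X^2=4$ and $\chi(X,\MO_X)=0$ (Corollary \ref{c degree four}), a case recorded as missing in \cite[Remark 6.8(1)]{Tan26}. We use no result of \cite{Tan26}. In particular, its classification results \cite[Theorems 1.3 and 1.4]{Tan26} are neither needed nor reproved.

\subsection{Proof of Theorem \ref{intro bounded}}

Like the earlier proofs, ours starts from the very ampleness of $-12K_X$ and the bound on $K_X^2$ in \cite{Tan24}. What remains is to bound $h^1(X,\MO_X)$. In \cite{Tan26} this is done by classifying the surfaces with $H^1(X,\MO_X)\neq 0$. Bhutani, Tanaka and Waldron then observed that an effective vanishing theorem and the Riemann--Roch formula suffice \cite[Subsection 5.1]{BTW26}, and we follow them in this.

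Our contribution here is the proof of the vanishing theorem. Both \cite[Proposition 4.4]{Tan26} and \cite[Lemma 5.1]{BTW26} pass to the normalisation $Z$ of an inseparable cover of $X$ and use that $K_Z+3A$ is pseudo-effective for a nef and big Cartier divisor $A$. That rests on resolution of singularities, the behaviour of canonical divisors under inseparable base change, and the minimal model program. We keep the cover and replace the rest by the fact that a line bundle of negative degree on an integral projective curve has no sections (Proposition \ref{p vanishing}).

\subsection{Proof of Theorem \ref{intro unbounded}}

The surfaces in \cite{Tan26} are quotients of $\P^2_{k'}$ by a derivation $D$, where $k'/k$ is a large purely inseparable extension. The derivation is defined by a nonlinear recursion, which differs between the two characteristics. One must verify that $D^p=0$, and then compute iterated $p$-th powers of auxiliary derivations to find the field of constants of the quotient.

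We use no derivations. An \'etale cover of degree $p$ multiplies both $K_X^2$ and $\chi(X,\MO_X)$ by $p$, and an $\alpha_p$-torsor does the same. If $H^1(X,\MO_X)\neq 0$ and Frobenius acts nilpotently on it, then $X$ has a non-trivial $\alpha_p$-torsor, with local equations $t^p=g_i$. This may be singular, so we adjoin a variable $b$ to the base field and use
\[
t^p=g_i+b
\]
instead. The new surface is regular, because the equation can be solved for $b$. Its $H^1$ is again nonzero, because on a del Pezzo surface this means $\chi\leq 0$, an inequality which survives multiplication by $p$. The nilpotence of Frobenius is inherited as well, so the process never stops (Proposition \ref{p tower}). To start it we need a single surface with $\chi<0$, which we write down in Proposition \ref{p seed}.

\subsection{Related results}

We indicate the origin of the ingredients and some neighbouring work.

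\medskip

{\em Boundedness.}
The geometrically integral case of Theorem \ref{intro bounded} is in \cite{Tan24}. For singular surfaces see \cite{BM24}, \cite{BD26} and \cite{BTW26}. The last of these extends Theorem \ref{intro bounded} to $\epsilon$-lc weak del Pezzo surfaces, which we do not treat.

\medskip

{\em Inseparable covers and irregular surfaces.}
The cover attached to a cohomology class killed by Frobenius is a standard tool, for which see Ekedahl \cite{Eke88} and \cite[II.6]{Kol96}. Maddock applied it to regular del Pezzo surfaces, with classes in $H^1(X,mK_X)$ for $m>0$, and he found the first such surfaces with $H^1(X,\MO_X)\neq0$ \cite{Mad16}. Replacing $g_i$ by $g_i+b$ amounts to twisting by an $\alpha_p$-torsor over the base field. The idea of improving singularities by such a twist is used by Schr\"oer in \cite{Sch07} and \cite{Sch22}. Our two starting surfaces are Tanaka's \cite[Examples 5.7 and 5.8]{Tan26}, although we describe them differently and prove all we need about them.

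\section{Preliminaries}

\subsection{Notation}\label{ss notation}

\begin{enumerate}
\item All fields have characteristic $p>0$. A {\em variety} over a field $k$ is a separated integral $k$-scheme of finite type, and $K(X)$ is the function field of a variety $X$. Dimensions of cohomology groups and intersection numbers are taken over the base field.
\item For a Cartier divisor $L$ on $X$, we regard $\MO_X(L)$ as a subsheaf of $K(X)$. The $p$-th power map induces $F:H^1(X,L)\to H^1(X,pL)$.
\item A {\em regular del Pezzo surface} over $k$ is a two-dimensional regular projective variety $X$ with $-K_X$ ample and $H^0(X,\MO_X)=k$. Serre duality gives $H^2(X,\MO_X)=0$, so that
\[
\chi(X,\MO_X)=1-h^1(X,\MO_X).
\]
\item A class of varieties is {\em bounded} if there is a flat projective morphism $V\to S$ of quasi-projective $\Z$-schemes such that each member, with base field $k$, is isomorphic to $V\times_S\Spec k$ for some morphism $\Spec k\to S$.
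\end{enumerate}

\subsection{Inseparable covers}

The next lemma is the usual construction of an $\alpha_{\MO_X(-L)}$-torsor \cite{Eke88}. We need its local equations.

Let $X$ be a normal variety, $L$ a Cartier divisor, and $\xi\in H^1(X,-L)$ a nonzero class with $F(\xi)=0$. Fix a finite affine open cover $\{U_i\}$ of $X$ and a \v{C}ech cocycle $(f_{ij})$ representing $\xi$. Since $F(\xi)=0$, we can choose $g_i\in\Gamma(U_i,\MO_X(-pL))$ with
\[
f_{ij}^p=g_i-g_j.
\]
Let $t_i$ be the $p$-th root of $g_i$ in an algebraic closure of $K(X)$. Then $t_i=t_j+f_{ij}$.

\begin{lem}\label{l cover}
There are locally free sheaves $\MO_X=\cA_0\subset\cA_1\subset\cdots\subset\cA_{p-1}=:\cA$ with
\[
\cA_r|_{U_i}=\bigoplus_{s=0}^{r}\MO_{U_i}(sL)\,t_i^s
\qquad\text{and}\qquad
\cA_r/\cA_{r-1}\simeq\MO_X(rL).
\]
The sheaf $\cA$ is an $\MO_X$-algebra, and $Y:=\Spec_X\cA$ is a variety, finite and flat of degree $p$ over $X$.
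\end{lem}

\begin{proof}
If one $t_i$ lay in $K(X)$, then all would. Normality would give $t_i\in\Gamma(U_i,\MO_X(-L))$, and hence $\xi=0$. So the field $K(X)(t_i)$, which is independent of $i$, has degree $p$ over $K(X)$, and the displayed sums inside it are direct. Expanding $t_i^s=(t_j+f_{ij})^s$ shows that they agree on overlaps and have the stated quotients. As $\MO_{U_i}(pL)\,t_i^p\subset\MO_{U_i}$, the sheaf $\cA$ is closed under multiplication. It is a sheaf of subrings of a field, so $Y$ is integral.
\end{proof}

\begin{lem}\label{l duality}
Let $f:Y\to X$ be a finite flat morphism of regular projective varieties. Let $\tau:f_*\MO_Y\to\cM$ be an $\MO_X$-linear map to an invertible sheaf such that the pairing $(s,s')\mapsto\tau(ss')$ is perfect. Then $\omega_Y\simeq f^*(\omega_X\otimes\cM^{-1})$.
\end{lem}

\begin{proof}
The pairing gives an $f_*\MO_Y$-linear isomorphism $f_*\MO_Y\simeq\mathcal Hom(f_*\MO_Y,\cM)$. Duality for finite morphisms gives $f_*\omega_Y\simeq\mathcal Hom(f_*\MO_Y,\omega_X)$.
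\end{proof}

\section{Vanishing and boundedness}\label{s bounded}

This section is not used in the proof of Theorem \ref{intro unbounded}.

\subsection{Vanishing}

\begin{prop}\label{p vanishing}
Let $H$ and $L$ be ample Cartier divisors on a regular del Pezzo surface $X$ over $k$. If $|H|$ is base point free and $L\cdot H\geq 3H^2$, then $H^1(X,-L)=0$.
\end{prop}

\begin{proof}
Suppose not. Serre duality and Serre vanishing give $H^1(X,-p^eL)=0$ for $e\gg0$. After multiplying $L$ by a power of $p$, we therefore have $H^1(X,-L)\neq0$ and $H^1(X,-pL)=0$. Let $f:Y\to X$ be the cover given by Lemma \ref{l cover}, and put
\[
\delta:=\chi(Y,-f^*H)-\chi(Y,-2f^*H).
\]
The filtration of $f_*\MO_Y$ and the Riemann--Roch formula on $X$ give
\begin{align*}
\delta&=\sum_{r=0}^{p-1}\bigl(\chi(X,rL-H)-\chi(X,rL-2H)\bigr)
=\frac12\sum_{r=0}^{p-1}(2rL-3H-K_X)\cdot H\\
&=\frac p2\,\bigl((p-1)L-3H-K_X\bigr)\cdot H>0.
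\end{align*}

Now let $I\subset Y\times_k|H|$ be the pullback of the universal member of $|H|$. As $|H|$ is base point free, $I$ is a projective bundle over $Y$, and hence is integral. So the generic fibre $C$ of $I\to|H|$ is an integral projective curve over the function field $\kappa$ of $|H|$. It is a Cartier divisor on $Y\times_k\kappa$ in the class of $f^*H$. Since $f^*H|_C$ is ample, flat base change gives
\[
\delta=\chi(C,-f^*H|_C)\leq h^0(C,-f^*H|_C)=0,
\]
a contradiction.
\end{proof}

\subsection{Boundedness}

We quote the same two published results as \cite{Tan26} does.

\begin{thm}[{\cite[Theorem 1.1 and Theorem 1.2(1)]{Tan24}}]\label{t Tan24}
On a regular del Pezzo surface $X$ over $k$, the divisor $-12K_X$ is very ample. If $[k:k^p]=p^e<\infty$, then $K_X^2\leq\max\{9,2^{2e+1}\}$.
\end{thm}

\begin{thm}\label{t bounded}
For each integer $v>0$, the class of regular del Pezzo surfaces $X$ with $K_X^2\leq v$ is bounded.
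\end{thm}

\begin{proof}
Proposition \ref{p vanishing} with $H=-12K_X$ and $L=-37K_X$ gives $H^1(X,37K_X)=0$. Also $H^0(X,37K_X)=0$. By Serre duality, the very ample divisor $-36K_X$ has no higher cohomology, so
\[
0<h^0(X,-36K_X)=\chi(X,\MO_X)+666K_X^2.
\]
Hence $-666v<\chi(X,\MO_X)\leq1$, and $-36K_X$ embeds $X$ in $\P^{666v}_k$. The Hilbert polynomial of this embedding is
\[
m\mapsto\chi(X,\MO_X)+18m(36m+1)K_X^2,
\]
which lies in a finite set depending only on $v$. We take for $V\to S$ the universal family over the union of the corresponding Hilbert schemes of $\P^{666v}_{\Z}$.
\end{proof}

\begin{cor}\label{c bounded}
For each integer $e_0>0$, the class of regular del Pezzo surfaces over fields $k$ with $[k:k^p]\leq p^{e_0}$ is bounded.
\end{cor}

\begin{proof}
By Theorem \ref{t Tan24}, we may apply Theorem \ref{t bounded} with $v=\max\{9,2^{2e_0+1}\}$.
\end{proof}

\section{An example of volume \texorpdfstring{$p^2$}{p squared}}\label{s seed}

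\begin{prop}\label{p seed}
Let $p\in\{2,3\}$ and let $k_0:=\F_p(a_0,a_1,a_2)$ be a rational function field. There is a regular del Pezzo surface $X$ over $k_0$ such that $K_X^2=p^2$, $\chi(X,\MO_X)=-p$, and $F=0$ on $H^1(X,\MO_X)$.
\end{prop}

\begin{proof}
Put $d:=2/(p-1)\in\{1,2\}$, $\alpha_i:=a_i^{1/p}$, and $k_0':=k_0(\alpha_0,\alpha_1,\alpha_2)$. Write $\MO$ for the structure sheaf of $\P^2:=\Proj k_0[x_0,x_1,x_2]$. The exact sequence
\[
0\to\cE\to\MO\alpha_0\oplus\MO\alpha_1\oplus\MO\alpha_2
\xrightarrow{\ \alpha_i\mapsto x_i^d\ }\MO(d)\to0
\]
defines a vector bundle $\cE\subset\MO\otimes_{k_0}k_0'$ of rank two, with $\det\cE\simeq\MO(-d)$ and $H^0(\P^2,\cE)=0$. Let $\cB$ be the $\MO$-subalgebra of $\MO\otimes_{k_0}k_0'$ generated by $\cE$, and let
\[
\pi:X:=\Spec_{\P^2}\cB\to\P^2.
\]

\setcounter{step}{0}
\begin{step}\label{s1 seed}
$X$ is a regular projective surface, $\pi$ is finite and flat of degree $p^2$, and $F=0$ on $H^1(X,\MO_X)$.
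\end{step}

\begin{proof}[Proof of Step \ref{s1 seed}]
The scheme $X$ is integral because $\cB$ is contained in the structure sheaf of $\P^2_{k_0'}$. By symmetry, we do all local computations on the chart $x_0\neq0$, with coordinates $y_j:=x_j/x_0$. There $\cE$ has the basis
\[
u_j:=\alpha_j-y_j^d\alpha_0\quad(j=1,2),
\qquad\text{and}\qquad u_j^p=a_j-y_j^{pd}a_0.
\]
The $p^3$ monomials in $\alpha_0,u_1,u_2$ with all exponents less than $p$ generate the free module $\MO\otimes_{k_0}k_0'$ of rank $p^3$, so they are linearly independent. Thus the $u_1^iu_2^j$ with $0\leq i,j<p$ form a basis of $\cB$, and the coordinate ring of $X$ over the chart is
\[
k_0[y_1,y_2,u_1,u_2]\big/\bigl(u_1^p-a_1+y_1^{pd}a_0,\ u_2^p-a_2+y_2^{pd}a_0\bigr).
\]
Solving for $a_1$ and $a_2$, we see that this is a localisation of the polynomial ring $\F_p[a_0,y_1,y_2,u_1,u_2]$. Hence $X$ is regular. Finally, the $p$-th power map of $\cB$ factors through $\MO$, and $H^1(\P^2,\MO)=0$.
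\end{proof}

\begin{step}\label{s2 seed}
We have $\omega_X\simeq\pi^*\MO(-1)$, and $\cB$ has a filtration with graded pieces
\[
\begin{array}{ll}
\MO,\quad \cE,\quad \MO(-2)&\text{if }p=2,\\[2pt]
\MO,\quad \cE,\quad \Sym^2\cE,\quad \cE(-1),\quad \MO(-2)\qquad&\text{if }p=3.
\end{array}
\]
\end{step}

\begin{proof}[Proof of Step \ref{s2 seed}]
Let $\cB_m\subset\cB$ be the submodule generated by the products of at most $m$ local sections of $\cE$, and put $\cG_m:=\cB_m/\cB_{m-1}$. By Step \ref{s1 seed}, the graded algebra $\bigoplus_m\cG_m$ is locally $\MO[u_1,u_2]/(u_1^p,u_2^p)$. So $\cG_m\simeq\Sym^m\cE$ for $m<p$, and the last piece $\cG_{2p-2}$ has the local basis $(u_1u_2)^{p-1}$. For $p\in\{2,3\}$, direct expansion in this graded algebra gives
\[
\bigl((\lambda_1u_1+\lambda_2u_2)(\mu_1u_1+\mu_2u_2)\bigr)^{p-1}
=(\lambda_1\mu_2-\lambda_2\mu_1)^{p-1}(u_1u_2)^{p-1}.
\]
Therefore $\cG_{2p-2}\simeq(\det\cE)^{\otimes(p-1)}\simeq\MO(-2)$. If $p=3$, then the multiplication $\cG_1\otimes\cG_3\to\cG_4$ is a perfect pairing, whence $\cG_3\simeq\cE^\vee(-2)\simeq\cE(-1)$.

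Let $\tau:\cB\to\cG_{2p-2}$ be the projection. For the pairing $\tau(ss')$, the basis dual to $(u_1^iu_2^j)$ is $(u_1^{p-1-i}u_2^{p-1-j})$. Lemma \ref{l duality} now gives $\omega_X\simeq\pi^*\MO(-3+2)$.
\end{proof}

It follows that $-K_X$ is ample and $K_X^2=\deg\pi=p^2$. Apart from $\MO$, no graded piece has a nonzero global section. Indeed, $H^0(\P^2,\cE)=0$, and for $p=3$ we have $\Sym^2\cE\subset\cE\otimes\cE\subset\cE^{\oplus3}$. Hence $H^0(X,\MO_X)=k_0$.

To compute $\chi(X,\MO_X)$, we use $\chi(\cE(m))=3\chi(\MO(m))-\chi(\MO(m+d))$. For $p=3$, the bundle $\Sym^2(\MO^{\oplus3})$ has a filtration with graded pieces $\Sym^2\cE$, $\cE(1)$, $\MO(2)$, so $\chi(\Sym^2\cE)=6-3-6=-3$. Summing over the pieces in Step \ref{s2 seed}, we get
\[
\chi(X,\MO_X)=
\begin{cases}
1-3+0=-2&\text{if }p=2,\\
1+0-3-1+0=-3&\text{if }p=3,
\end{cases}
\]
as claimed.
\end{proof}

\section{Unbounded towers}\label{s unbounded}

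\subsection{The inductive step}

\begin{prop}\label{p tower}
Let $X$ be a regular del Pezzo surface over a field $k$ with the following property:
\begin{enumerate}
\item[$(\ast)$] $H^1(X,\MO_X)\neq0$, and $F$ acts nilpotently on it.
\end{enumerate}
Then, over the rational function field $k(b)$, there is a regular del Pezzo surface $Y$ which has property $(\ast)$ and satisfies
\[
K_Y^2=pK_X^2\qquad\text{and}\qquad\chi(Y,\MO_Y)=p\,\chi(X,\MO_X).
\]
\end{prop}

\begin{proof}
By $(\ast)$, some nonzero $\xi\in H^1(X,\MO_X)$ has $F(\xi)=0$. On a finite affine open cover $\{U_i=\Spec R_i\}$ of $X$, choose a cocycle $(f_{ij})$ representing $\xi$ and elements $g_i\in R_i$ with $f_{ij}^p=g_i-g_j$.

Put $X':=X\times_kk(b)$. Its charts are localisations of the rings $R_i[b]$. By flat base change, $X'$ is a regular del Pezzo surface over $k(b)$ with the same $K^2$ and $\chi$ as $X$, it has property $(\ast)$, and $\xi$ remains nonzero on it. Since
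\[
f_{ij}^p=(g_i+b)-(g_j+b),
\]
we may apply Lemma \ref{l cover} to $X'$, with $L=0$ and with $g_i+b$ in place of $g_i$. We obtain a projective surface $Y=\Spec_{X'}\cA$ and a finite flat morphism $f:Y\to X'$ of degree $p$. Locally $\cA$ has the basis $1,t_i,\ldots,t_i^{p-1}$, where
\[
t_i^p=g_i+b\qquad\text{and}\qquad t_i=t_j+f_{ij}.
\]

\setcounter{step}{0}
\begin{step}\label{s1 tower}
$Y$ is regular and $H^0(Y,\MO_Y)=k(b)$.
\end{step}

\begin{proof}[Proof of Step \ref{s1 tower}]
The coordinate ring of $Y$ over $U_i$ is a localisation of
\[
R_i[b,t]/(t^p-g_i-b)\simeq R_i[t],
\]
which is regular.

Take $\theta\in H^0(X',\cA)$, and let $r$ be the least index with $\theta\in H^0(X',\cA_r)$. Suppose that $r>0$. The image of $\theta$ in $\cA_r/\cA_{r-1}\simeq\MO_{X'}$ is a nonzero constant $c\in k(b)$. So over $U_i$ we can write
\[
\theta=c\,t_i^r+h_it_i^{r-1}+(\text{terms of lower degree in }t_i),
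\qquad h_i\in R_i\otimes_kk(b).
\]
Substituting $t_i=t_j+f_{ij}$ and comparing the coefficients of $t_j^{r-1}$, we find $rcf_{ij}=h_j-h_i$. As $0<r<p$, this says that $\xi=0$ on $X'$, which is false. Hence $r=0$, that is, $\theta\in k(b)$.
\end{proof}

\begin{step}\label{s2 tower}
$-K_Y$ is ample, $K_Y^2=pK_X^2$, and $\chi(Y,\MO_Y)=p\,\chi(X,\MO_X)$.
\end{step}

\begin{proof}[Proof of Step \ref{s2 tower}]
Let $\tau:\cA\to\cA/\cA_{p-2}\simeq\MO_{X'}$ be the projection. For the pairing $\tau(ss')$, the basis dual to $(t_i^r)_r$ is $(t_i^{p-1-r})_r$. By Lemma \ref{l duality} we have $K_Y\sim f^*K_{X'}$, which gives the first two claims. The third holds because all $p$ graded pieces of $\cA$ are isomorphic to $\MO_{X'}$.
\end{proof}

Thus $Y$ is a regular del Pezzo surface over $k(b)$, and it remains to check $(\ast)$. From $\chi(X,\MO_X)\leq0$ we get $\chi(Y,\MO_Y)\leq0$, so $H^1(Y,\MO_Y)\neq0$. The $p$-th power map sends $\cA$ into $\MO_{X'}$. Hence $F^{N+1}$ on $H^1(Y,\MO_Y)$ factors through $F^N$ on $H^1(X',\MO_{X'})$, which is zero for large $N$.
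\end{proof}

\subsection{Unboundedness}

\begin{thm}\label{t unbounded}
Let $n\geq0$ be an integer and let $k$ be a field of characteristic $p\in\{2,3\}$ with $[k:k^p]\geq p^{n+3}$. Then some regular del Pezzo surface $X$ over $k$ has $K_X^2=p^{n+2}$ and $h^1(X,\MO_X)=p^{n+1}+1$.
\end{thm}

\begin{proof}
The surface of Proposition \ref{p seed} has property $(\ast)$. Applying Proposition \ref{p tower} $n$ times, we get a regular del Pezzo surface $X_n$ over the rational function field $k_n:=\F_p(a_0,a_1,a_2,b_1,\ldots,b_n)$ with
\[
K_{X_n}^2=p^{n+2}\qquad\text{and}\qquad\chi(X_n,\MO_{X_n})=-p^{n+1}.
\]

By hypothesis, $k$ contains $n+3$ elements which are $p$-independent. They are algebraically independent over $\F_p$ \cite[\S26]{Mat86}, so we may identify the subfield they generate with $k_n$. Their monomials with all exponents less than $p$ form a basis of $k_n$ over $k_n^p$ and are linearly independent over $k^p$. By MacLane's criterion, $k/k_n$ is separable.

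Put $X:=X_n\times_{k_n}k$. The projection $X\to X_n$ is flat, and its fibres are regular because $k/k_n$ is separable \cite[\S6.7]{EGA}. Hence $X$ is regular \cite[Theorem 23.7]{Mat86}. Flat base change gives $H^0(X,\MO_X)=k$, so $X$ is connected and therefore integral. The ampleness of $-K$ and the numbers $K^2$ and $\chi$ are unaffected by the field extension. Thus $X$ is the required surface.
\end{proof}

\subsection{Case \texorpdfstring{$\chi(X,\MO_X)=0$}{chi=0}}

Other starting surfaces give other towers, with the ratio $\chi(X,\MO_X)/K_X^2$ constant along each. The case $n=2$ below is the example announced in the introduction.

\begin{cor}\label{c degree four}
For every integer $n\geq0$, there is a regular del Pezzo surface $X$ over some field of characteristic two with $K_X^2=2^n$ and $h^1(X,\MO_X)=1$.
\end{cor}

\begin{proof}
Maddock constructs, in characteristic two, a regular del Pezzo surface $S$ with $K_S^2=h^1(S,\MO_S)=1$ and a finite inseparable morphism $Z\to S$ of degree two, where $Z$ is a regular form of a double plane in $\P^3$ \cite[Main Theorem (1) and the Proposition in the Introduction]{Mad16}. The squaring map of $\MO_S$ factors through $\MO_Z$, and $H^1(Z,\MO_Z)=0$. So $S$ has property $(\ast)$ and $\chi(S,\MO_S)=0$. Now apply Proposition \ref{p tower} $n$ times.
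\end{proof}

\end{document}
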